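\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Diff}{Diff}
\begin{document}
\begin{center}
{\Large\bf Smooth partitions of unity for the direct limit\\[2mm]
topology on spaces of test functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
In the convenient calculus of Kriegl and Michor, the domains of smooth maps
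are the open sets of the $c^\infty$-topology. On the space of test
functions on a non-compact manifold this is the direct limit topology,
which is strictly finer than the usual locally convex one. We settle the
question of whether it has smooth bump functions: every open subset admits
smooth partitions of unity. The same holds for all Mackey-complete countable
direct limits of nuclear Fr\'echet spaces, for direct sums of such limits,
and for manifolds of mappings. In contrast, the $c^\infty$-topology fails
to be regular on the spaces of distributions, of real analytic functions
and of slowly increasing functions on~$\R^d$.
\end{abstract}
{\footnotesize{\em Classification}: 46A13, 46T20 (Primary);
46F05, 54D15, 54D20, 58B10, 58D15.}\\[6mm]
{\bf\large Introduction and statement of results}\\[3mm]
Let $E$ be a real Hausdorff locally convex space. We write $c^\infty E$ for
$E$ with the final topology with respect to all smooth curves $\R\to E$.
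A function on an open subset of $c^\infty E$ is \emph{smooth} if its
composition with every smooth curve is smooth, and $E$ is \emph{convenient}
if it is Mackey-complete (see \cite{KM}).

A topology on such a set $X$ is \emph{smoothly regular} if, for each
$x\in X$ and each neighbourhood $V$ of~$x$, there is a smooth
$f\colon X\to[0,1]$ with $f(x)=1$ and $f=0$ outside~$V$.
It is \emph{smoothly paracompact} if, for each open cover, there is a
locally finite smooth partition of unity such that the support of each
of its functions lies in a member of the cover.\\[3mm]
{\bf Results concerning test functions and LF-spaces}\\[3mm]
For Fr\'echet spaces and Silva spaces, $c^\infty E=E$ \cite[\S4]{KM}.
This fails for the space $C^\infty_c(M)$ of test functions on a
non-compact manifold $M$ of positive dimension. Here $c^\infty E$ is the
direct limit, as a topological space, of the spaces $C^\infty_K(M)$ of
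functions supported in compact sets $K\sub M$, and addition is not even
continuous for this topology (see \cite{Shi}, \cite[\S4]{KM} and \cite{Yam}).\\[3mm]
{\bf Problem.} Is $c^\infty(C^\infty_c(M))$ smoothly regular?
Is it smoothly paracompact?\\[3mm]
For $\sigma$-compact $M$, the \emph{locally convex} topology has both
properties \cite[\S16]{KM}, and continuous partitions of unity for the
direct limit topology exist by a theorem of Morita \cite{Mor}.
Kriegl and Michor also obtain smooth regularity of $c^\infty E$ for strict
direct limits $E=\bigcup_nE_n$, under hypotheses which include that every
smooth function on $E_n$ extends to $E_{n+1}$ \cite[\S16]{KM}.
This does not cover test functions, in view of their counterexamples
to the extension of smooth functions \cite[\S21]{KM}. We know of no answer
to the problem in the literature.

Our first result needs no extension property. It also applies to
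limits which are not strict but merely \emph{acyclic}
(see \ref{acyclic}). Let $\cN$ be the class of convenient spaces which are
locally convex direct limits of an ascending sequence of nuclear Fr\'echet
spaces.\\[3mm]
{\bf Proposition A.}
\emph{Let $E$ be an acyclic LF-space with separable steps whose locally convex
topology is smoothly regular. Then every open subset of $c^\infty E$ is
smoothly paracompact. This applies to each $E\in\cN$, and hence to
$C^\infty_c(M)$ for each $\sigma$-compact finite-dimensional manifold~$M$.}\\[3mm]
{\bf Remark 1.} We actually prove a necessary and sufficient condition
(Proposition~\ref{criterion}). For a strict limit of separable Fr\'echet
spaces, it says that $c^\infty E$ is smoothly paracompact if and only if
the smooth functions on $E$ define the topology of each step.\\[3mm]
If $M$ has uncountably many components, then $C^\infty_c(M)$ is not
Lindel\"of, and a further argument is needed.\\[3mm]
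{\bf Proposition B.}
\emph{If $E$ is the locally convex direct sum of any family of spaces in
$\cN$, then every open subset of $c^\infty E$ is smoothly paracompact.
In particular, this holds for $C^\infty_c(M)$, and for the space of compactly
supported smooth sections of a vector bundle of finite rank over $M$,
whenever $M$ is a paracompact finite-dimensional manifold.}\\[3mm]
By a \emph{manifold modelled on $\cN$} we mean a Hausdorff space $\cM$ with an atlas of
homeomorphisms onto open subsets of spaces in $\cN$ (with their locally convex
topologies) whose chart changes are smooth. Again, $c^\infty\cM$ carries the
final topology with respect to the smooth curves.\\[3mm]
{\bf Proposition C.}
\emph{If $\cM$ is a paracompact manifold modelled on $\cN$, then every open
subset of $c^\infty\cM$ is smoothly paracompact.}\\[3mm]
Examples are the manifolds of mappings $C^\infty(M,N)$ and the Lie
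groups $\Diff_c(M)$, for second countable finite-dimensional manifolds
$M$ and $N$ (see \cite[\S\S42--43]{KM}).\\[3mm]
{\bf Results concerning distributions and analytic functions}\\[3mm]
The $c^\infty$-topology need not be completely regular: large powers of $\R$
provide examples \cite[\S4]{KM}. Schr\"oder \cite{Sch} showed that the
sequential topologies on $\N^{\N^\N}$, and on the continuous real-valued
functions on certain Polish spaces, are not regular. We show that this phenomenon
begins immediately outside the range of Proposition~A and affects
classical nuclear spaces.\\[3mm]
{\bf Proposition D.}
\emph{Let $E=\prod_{k\in\N}E^{(k)}$ with $E^{(k)}\in\cN$.
If all but finitely many factors are Fr\'echet spaces, then $c^\infty E$ is
smoothly paracompact. Otherwise, $c^\infty E$ is not regular.}\\[3mm]
{\bf Proposition E.}
\emph{The space $c^\infty E$ is not regular if $E$ is one of the following
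$($where $d\geq1)$:}
\begin{itemize}
\item[(a)] \emph{the space $\cD'(M)$ of distributions on a non-compact, paracompact
$d$-dimensional manifold;}
\item[(b)] \emph{the space $C^\omega(\R^d)$ of real analytic functions;}
\item[(c)] \emph{the space $\cO_M(\R^d)$ of slowly increasing smooth functions;}
\item[(d)] \emph{a certain complete direct limit of a sequence of separable
Hilbert spaces.}
\end{itemize}
{\bf Remark 2.} The locally convex topologies of these spaces are defined by
Hilbert seminorms and hence are smoothly regular. Thus (d) shows that
acyclicity cannot be omitted from Proposition~A.\\[3mm]
Sections \ref{prelA}--\ref{secC} deal with Propositions A, B and C, and
Sections \ref{prelD}--\ref{secE} with Propositions D and E. The lemmas of
Section~\ref{prelA} are proved in the appendix.\\[3mm]
{\bf Basic notations.} We set $\N:=\{1,2,\ldots\}$. All vector spaces are
real. We write $e_1$ for the first standard basis vector of $\R^d$ and
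$\partial_1$ for the corresponding partial derivative.

\section{Preliminaries for Propositions A, B and C}\label{prelA}
\begin{numba}\label{mackey}
A sequence $(x_\nu)$ in $E$ is \emph{Mackey convergent} to $x$ if
$x_\nu-x\in t_\nu B$ for a bounded set $B\sub E$ and real numbers $t_\nu\to0$.
A set is closed in $c^\infty E$ if and only if it contains the limits of its
Mackey convergent sequences \cite[\S2]{KM}. In particular, such sequences
converge in $c^\infty E$. Every convergent sequence in a Fr\'echet space is
Mackey convergent.

Translations and continuous linear maps are continuous for the
$c^\infty$-topologies, and so are smooth functions. Continuous linear and
quadratic forms are smooth. Hence, if the topology of $E$ is defined by
Hilbert seminorms $q$, then the functions $y\mapsto\sigma(q(y-x)^2)$ with
$\sigma\in C^\infty(\R)$ show that it is smoothly regular.
\end{numba}
\begin{numba}\label{acyclic}
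An \emph{LF-space} is a Hausdorff locally convex direct limit $E$ of Fr\'echet
spaces $E_1\sub E_2\sub\cdots$, its \emph{steps}, with continuous inclusions.
It is \emph{boundedly regular} if each bounded subset lies in some step and is
bounded there.\footnote{The usual term is ``regular'', which we reserve for the
separation axiom.} It is \emph{acyclic} if it satisfies Retakh's condition:
there are absolutely convex $0$-neighbourhoods $U_n\sub E_n$ with
$U_n\sub U_{n+1}$ such that, for each $n$, the topologies of $E$ and of some $E_m$ with
$m\geq n$ agree on $U_n$. We use the following known facts
(see \cite{Bie}, \cite{We1} and \cite[Chapter~6]{We2}).
\begin{itemize}
\item[(a)] Strict LF-spaces are acyclic, with $U_n=E_n$.
\item[(b)] Acyclic LF-spaces are complete and boundedly regular.
Convenient LF-spaces are boundedly regular.
\item[(c)] A boundedly regular LF-space with Montel steps is acyclic
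(Wengenroth).
\item[(d)] An LF-space whose steps are reflexive Banach spaces is complete
and boundedly regular.
\end{itemize}
\end{numba}
\begin{la}\label{exhaust}
Every acyclic LF-space $E$ has closed, absolutely convex subsets
$A_1\sub A_2\sub\cdots$ with the following properties:
\begin{itemize}
\item[\rm(a)] Each bounded subset of $E$ is contained in some $A_n$.
\item[\rm(b)] Each $A_n$ is contained in a step which induces the same topology
on it as~$E$.
\end{itemize}
If the limit is strict, one can take $A_n=E_n$.
\end{la}
We call $(A_n)_{n\in\N}$ an \emph{exhaustion} of $E$ and give each $A_n$ the
topology induced by~$E$.
\begin{la}\label{local}
Let $(A_n)_{n\in\N}$ be an exhaustion of an acyclic LF-space $E$.
\begin{itemize}
\item[\rm(a)] A set $C$ is closed in $c^\infty E$ if and only if each $C\cap A_n$
is closed in $A_n$. The spaces $c^\infty E$ and $E$ induce the same
topology on $A_n$.
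\item[\rm(b)] A function $f\colon E\to\R$ is smooth if, for each $n$, each
$x\in A_n$ has a neighbourhood in $A_n$ on which $f$ coincides with a smooth
function defined on~$E$.
\item[\rm(c)] If the steps are separable, then every subspace of $c^\infty E$ is
Lindel\"of.
\end{itemize}
\end{la}
The next lemma is standard (cf.\ \cite[\S16]{KM}).
\begin{la}\label{lindelof}
Let $X$ be an open subset of $c^\infty E$ or of $c^\infty\cM$.
If $X$ is Lindel\"of and smoothly regular, then it is smoothly paracompact.
\end{la}

\section{Proof of Proposition A}\label{secA}
\begin{prop}\label{criterion}
Let $E$ be an acyclic LF-space with separable steps and exhaustion
$(A_n)_{n\in\N}$. Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] Every open subset of $c^\infty E$ is smoothly paracompact.
\item[\rm(b)] $c^\infty E$ is smoothly regular.
\item[\rm(c)] For each $n\in\N$, each $x\in A_n$ and each neighbourhood $V$ of $x$
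in $A_n$, there is a smooth $b\colon E\to[0,1]$ with $b(x)=1$ and $b=0$ on
$A_n\setminus V$.
\end{itemize}
\end{prop}
The functions in (c) are not controlled outside $A_n$, and a family which is
locally finite on $A_n$ need not be so on $A_{n+1}$. We deal with this by using
two families of functions, each labelled by steps, and by treating each pair
according to which label is smaller. (Such a case distinction is also used for
bilinear maps on direct limits, as in \cite[proof of Proposition~D]{Glo}.)\\[3mm]
\begin{proof}
If $V$ is an open neighbourhood of $x$ in $c^\infty E$, then a partition of unity
for the cover $\{V,E\setminus\{x\}\}$ shows that (a) implies (b): add those of its
functions which do not vanish at $x$. Conversely, (b) implies (a) by Lemmas
\ref{local}\,(c) and \ref{lindelof}. Lemma~\ref{local}\,(a) shows that (b) implies (c).

Now assume (c). After a translation, (b) amounts to the following: for each
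non-empty closed set $C\sub c^\infty E$ with $0\notin C$, there is a smooth
$f\colon E\to[0,1]$ with $f(0)=1$ and $f|_C=0$. Fix $C$, and put $A_0:=\{0\}$.\\[2mm]
Step 1: Functions for the complement of $C$.
Let $m\in\N$ and $y\in A_m\setminus C$. As $A_m\setminus C$ is open in $A_m$,
condition (c) provides a smooth function $E\to[0,1]$ which is $1$ at $y$ and
vanishes on $C\cap A_m$. Composing it with a cut-off function, we can make it
equal to $1$ on a neighbourhood of $y$ in $A_m$. Each $A_m\setminus C$ is
Lindel\"of. Hence there are numbers $m_j\in\N$, open subsets $P_j$ of $A_{m_j}$
and smooth functions $b_j\colon E\to[0,1]$, for $j\in\N$, such that
\begin{equation}\label{bj}
b_j=1\ \mbox{ on }P_j,\qquad b_j=0\ \mbox{ on }C\cap A_{m_j},
\end{equation}
\begin{equation}\label{cover}
A_m\setminus C=\bigcup\{P_j\colon m_j=m\}\quad\mbox{for each }m\in\N.
\end{equation}
Step 2: Functions for $C$.
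Each $x\in C$ lies in $A_n\setminus A_{n-1}$ for exactly one $n\in\N$.
Since $A_{n-1}$ is closed and absolutely convex, the Hahn--Banach theorem yields a
continuous linear functional $\lambda$ with $\lambda(x)>1$ and $|\lambda|\leq1$
on $A_{n-1}$. Composing it with a cut-off function, we get a smooth function
$E\to[0,1]$ which vanishes on $A_{n-1}$ and equals $1$ near $x$.
Each $C\cap(A_n\setminus A_{n-1})$ is Lindel\"of. Hence there are numbers
$n_i\in\N$ and smooth functions $h_i\colon E\to[0,1]$, for $i\in\N$, such that
\begin{equation}\label{hi}
h_i=0\ \mbox{ on }A_{n_i-1},
\end{equation}
\begin{equation}\label{hit}
(\forall x\in C)\,(\exists i\in\N)\quad x\in A_{n_i}\ \mbox{ and }\ h_i(x)=1.
\end{equation}
Step 3: Combining the two families.
Define smooth functions $g_i\colon E\to[0,1]$ by the finite products
\[
g_i:=h_i\cdot\prod_{j\leq i,\ m_j\geq n_i}(1-b_j).
\]
By (\ref{hi}), $g_i(0)=0$ for all $i$. We claim that
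\begin{equation}\label{one}
(\forall x\in C)\,(\exists i\in\N)\quad g_i(x)=1,
\end{equation}
\begin{equation}\label{zero}
g_i=0\ \mbox{ on }P_j\quad\mbox{whenever }i\geq j.
\end{equation}
For (\ref{one}), choose $i$ as in (\ref{hit}). If $m_j\geq n_i$, then
$x\in C\cap A_{m_j}$ and so $b_j(x)=0$ by (\ref{bj}). Thus $g_i(x)=h_i(x)=1$.

For (\ref{zero}), let $i\geq j$. If $m_j\geq n_i$, then $1-b_j$ is a factor of
$g_i$, and it vanishes on $P_j$. If $m_j<n_i$, then
$P_j\sub A_{m_j}\sub A_{n_i-1}$, and the factor $h_i$ vanishes on $P_j$
by~(\ref{hi}).\\[2mm]
Step 4: The bump function.
Choose a smooth $\theta\colon\R\to[0,1]$ with $\theta(0)=1$ and $\theta=0$ on
$[\frac12,\infty[$. Let
\[
f(x):=\prod_{i=1}^\infty\theta(g_i(x))\quad\mbox{for }x\in E.
\]
The partial products decrease, so $f\colon E\to[0,1]$ is well defined, and
$f(0)=1$. We check the hypothesis of Lemma~\ref{local}\,(b). Let $m\in\N$ and
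$x\in A_m$. If $x\in C$, take $i$ as in (\ref{one}). Then $f$ vanishes on
$\{g_i>\frac12\}$, which is an open neighbourhood of $x$ in $c^\infty E$.
In particular, $f|_C=0$. If $x\notin C$, then (\ref{cover}) gives $j$ with
$m_j=m$ and $x\in P_j$. By (\ref{zero}), $f$ coincides on the open subset $P_j$ of $A_m$
with the smooth function $\prod_{i<j}\theta\circ g_i$. Hence $f$ is smooth.
\end{proof}
{\bf Proof of Proposition A.}
Smooth regularity of the locally convex topology implies condition (c) of
Proposition~\ref{criterion}, whence the first assertion follows.

Let $E\in\cN$. Its steps are separable Montel spaces, so $E$ is acyclic by
\ref{acyclic}\,(b) and (c). As a countable direct limit of nuclear spaces, $E$ is
nuclear, and its topology is defined by Hilbert seminorms \cite[III.7]{SW}.
It is therefore smoothly regular, by \ref{mackey}.
Finally, if $M$ is $\sigma$-compact, then $C^\infty_c(M)$ is a strict direct
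limit of a sequence of nuclear Fr\'echet spaces and thus belongs to $\cN$.\Punkt

\section{Proof of Proposition B}\label{secB}
Let $E=\bigoplus_{\alpha\in I}E^{(\alpha)}$ with $E^{(\alpha)}\in\cN$.
For a finite set $F\sub I$, let $E_F$ be the corresponding partial sum and
$p_F\colon E\to E_F$ the projection. Finite products commute with countable
locally convex direct limits, so $E_F\in\cN$.
By Proposition~A, any two disjoint closed subsets of $c^\infty E_F$ are separated by a
smooth function $E_F\to[0,1]$ which is $0$ on one and $1$ on the other.

Since $p_F$ is a continuous linear retraction, $c^\infty E_F$ is a closed subspace
of $c^\infty E$. Every bounded subset of $E$ lies in some $E_F$, whence a
smooth curve coincides on each compact interval with a smooth curve in some
$E_F$. Thus a subset of $c^\infty E$ is open if its intersection with each
$c^\infty E_F$ is open, and a function on $E$ is smooth if its restriction to each
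$E_F$ is smooth.\\[2mm]
Step 1: Disjoint closed sets $C,D\sub c^\infty E$ are separated by a smooth
function. By induction on $|F|$, we construct smooth functions
$f_F\colon E_F\to\R$ such that
\begin{equation}\label{induct}
f_F|_{E_G}=f_G\ \mbox{ for }G\sub F,\qquad
f_F<0\ \mbox{ on }C\cap E_F,\qquad f_F>1\ \mbox{ on }D\cap E_F.
\end{equation}
On $E_\emptyset=\{0\}$, take a suitable constant. If $F\neq\emptyset$, define a
smooth function on $E_F$ by
\[
u:=\sum_{G\subsetneq F}(-1)^{|F\setminus G|+1}\,f_G\circ p_G.
\]
Let $\alpha\in F$. On $E_{F\setminus\{\alpha\}}$, the terms for $G$ and
$G\cup\{\alpha\}$ cancel for each $G\subsetneq F\setminus\{\alpha\}$.
Hence $u=f_{F\setminus\{\alpha\}}$ there. It follows that the closed subsets
\[
Y:=\bigcup_{G\subsetneq F}E_G\quad\mbox{and}\quad
Z:=(C\cap\{u\geq0\})\cup(D\cap\{u\leq1\})
\]
of $c^\infty E_F$ are disjoint. Choose smooth functions $\chi\colon E_F\to[0,1]$ and
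$v\colon E_F\to\R$ with $\chi|_Y=1$, $\chi|_Z=0$, $v=-1$ on $C\cap E_F$ and $v=2$ on
$D\cap E_F$. Then $f_F:=\chi u+(1-\chi)v$ satisfies (\ref{induct}).

The $f_F$ combine to a smooth function on $E$. Its composition with a cut-off
function takes values in $[0,1]$ and is $0$ on $C$ and $1$ on $D$.
In particular, $c^\infty E$ is regular.\\[2mm]
Step 2: Every open subset $U\sub c^\infty E$ is paracompact.
We use the theorem of Morita \cite{Mor} (see also \cite[Theorem~8.2]{Mic}):
a space is paracompact if it is dominated by a cover consisting of closed,
paracompact Hausdorff subspaces. \emph{Dominated} means that a set is closed whenever it lies
in the union of a subfamily and meets each member of that subfamily in a closed set.

The spaces $U\cap E_F$ are paracompact by Proposition~A. Let $\cal G$ be a family
of finite subsets of $I$, and let $Q\sub\bigcup_{G\in\cal G}(U\cap E_G)$ be such that
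$Q\cap E_G$ is closed in $U$ for each $G\in\cal G$. For each finite $F\sub I$,
\[
Q\cap E_F=\bigcup_{G\in\cal G}Q\cap E_{F\cap G}.
\]
The sets on the right are closed in $U$, and only finitely many of them are
distinct. Hence $U\setminus Q$ meets each $c^\infty E_F$ in an open set, and $Q$ is
closed in~$U$. Thus Morita's theorem applies.\\[2mm]
Step 3: Partitions of unity.
Consider an open cover of $U$. By regularity and Step~2, there is a locally finite
open cover $(V_a)$ of $U$ such that the closure of each $V_a$ in $c^\infty E$ lies in
a member of the given cover. As $U$ is normal, it is covered by relatively closed sets
$C_a\sub V_a$, and these are closed in $c^\infty E$. Step~1 provides smooth functions
$f_a\colon E\to[0,1]$ with $f_a=1$ on $C_a$ and $f_a=0$ outside $V_a$.
The functions $f_a/\sum_bf_b$ on $U$ form the required partition of unity.

Finally, the components of a paracompact finite-dimensional manifold are
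$\sigma$-compact. The space of compactly supported sections is the
direct sum of the corresponding spaces for the components, and these belong
to~$\cN$.\Punkt

\section{Proof of Proposition C}\label{secC}
Each chart is also a homeomorphism for the $c^\infty$-topologies. By
Lemma~\ref{local}\,(c), every subset of a chart domain is therefore Lindel\"of, both
in $c^\infty\cM$ and in~$\cM$. Choose a locally finite cover of $\cM$ by chart
domains. Being Lindel\"of, each of them meets only countably many of the others.
Hence $\cM$ is a disjoint union of open sets $\cM_a$, each covered by
countably many chart domains. Every subspace of $c^\infty\cM_a$ is then Lindel\"of.
By Lemma~\ref{lindelof}, it remains to show that $c^\infty\cM$ is smoothly regular.

Let $V$ be an open neighbourhood of $x$ in $c^\infty\cM$, and let
$\phi\colon U\to E$ be a chart around $x$. As $\cM$ is regular, $x$ has an open
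neighbourhood $W$ in $\cM$ with $\overline W\sub U$. The set $\phi(V\cap W)$ is open
in $c^\infty E$. By Propositions A and \ref{criterion}, there is a smooth
$f\colon E\to[0,1]$ which equals $1$ at $\phi(x)$ and vanishes outside
$\phi(V\cap W)$. Extend $f\circ\phi$ by zero. The extension is smooth on $U$ and on
$\cM\setminus\overline W$, hence on $\cM$. It is $1$ at $x$ and vanishes
outside~$V$.\Punkt

\section{Preliminaries for Propositions D and E}\label{prelD}
All our negative results come from the following criterion.
\begin{la}\label{fans}
Let $E$ be a locally convex space. Assume that vectors $y_{k,m,j}\in E$ and
continuous linear functionals $\lambda_{k,m,j}$ on $E$ are given for
$k,m,j\in\N$, such that:
\begin{itemize}
\item[\rm(a)] $|\lambda_{k,m,j}(y_{k,m,j})|\geq2$.
\item[\rm(b)] For fixed $k$ and $m$, the sequence $(y_{k,m,j})_{j\in\N}$ is Mackey
convergent to~$0$.
\item[\rm(c)] For each $k$ and each Mackey convergent sequence $(x_\nu)$ in $E$,
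there is $M_k\in\N$ such that $|\lambda_{k,m,j}(x_\nu)|<1$ for all $m\geq M_k$ and
all $j,\nu$.
\item[\rm(d)] For all sequences $(m_k)$, $(j_k)$ in $\N$ and all choices of signs,
the partial sums of $\sum_k\pm y_{k,m_k,j_k}$ are Mackey convergent.
\end{itemize}
Then $c^\infty E$ is not regular.
\end{la}
\begin{proof}
Let $C$ be the set of all $x\in E$ for which there is a sequence $(m_k)_{k\in\N}$
in $\N$ with
\begin{equation}\label{witness}
|\lambda_{k,m_k,m_{k+1}}(x)|\geq1\quad\mbox{for all }k\in\N.
\end{equation}
Clearly $0\notin C$. To see that $C$ is closed in $c^\infty E$, let $x_\nu\in C$ be
Mackey convergent to $x$, and let $(m_k^\nu)_{k\in\N}$ be a sequence as in
(\ref{witness}) for $x_\nu$. By (c), $m_k^\nu<M_k$ for all $k$ and $\nu$.
After passing to a diagonal subsequence, we may assume that, for each $k$, the number
$m_k^\nu$ equals some $m_k$ for all large $\nu$. Letting $\nu\to\infty$ gives
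(\ref{witness}) for $x$. Thus $x\in C$.

Let $V$ be any open $0$-neighbourhood in $c^\infty E$. We show that its closure
meets $C$. Put $s_0:=0$ and $m_1:=1$. Suppose that $m_1,\ldots,m_k$ and a point
$s_{k-1}$ of the open set
\[
V_k:=\{x\in V\colon|\lambda_{i,m_i,m_{i+1}}(x)|>1\mbox{ for all }i<k\}
\]
have been chosen. By (b), there is $m_{k+1}\in\N$ such that both points
$s_{k-1}\pm y_{k,m_k,m_{k+1}}$ lie in $V_k$. By (a), the functional
$\lambda_{k,m_k,m_{k+1}}$ has absolute value at least $2$ at one of them. Call
this point $s_k$; then $s_k\in V_{k+1}$.

By (d), the sequence $(s_k)$ converges in $c^\infty E$. Its limit lies in the
closure of $V$ and satisfies (\ref{witness}), so it belongs to $C$.
\end{proof}
Mackey convergent sequences are bounded. Hence (c) holds if, for each $k$ and
each bounded set $B\sub E$,
\begin{equation}\label{bounded}
\sup_{j\in\N}\,\sup_{x\in B}|\lambda_{k,m,j}(x)|<1\quad\mbox{for all large }m.
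\end{equation}
Condition (d) holds if the series converge in a Fr\'echet space which is
continuously included in~$E$.

\section{Proof of Proposition D}\label{secD}
Countable products of nuclear Fr\'echet spaces are nuclear Fr\'echet spaces, and
$\cN$ is closed under finite products. So the first assertion follows from
Proposition~A.

Now let $H_1,H_2,\ldots$ be infinitely many distinct factors of $E$ which are not
Fr\'echet spaces. Each $H_k$ is acyclic; let $(A_{k,m})_{m\in\N}$ be an exhaustion.
No step of $H_k$ is all of $H_k$, as otherwise the open mapping theorem would make
$H_k$ a Fr\'echet space. By Lemma~\ref{exhaust}\,(b), we can choose
$x_{k,m}\in H_k$ outside the linear span of $A_{k,m}$. Put
\[
y_{k,m,j}:=x_{k,m}/j.
\]
Since $y_{k,m,j}\notin4A_{k,m}$, there is a continuous linear functional on $H_k$
which exceeds $2$ at $y_{k,m,j}$ and has absolute value at most $\frac12$ on $A_{k,m}$.
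Let $\lambda_{k,m,j}$ be its composition with the projection $E\to H_k$.

Conditions (a) and (b) of Lemma~\ref{fans} are clear, and (\ref{bounded}) follows
from Lemma~\ref{exhaust}\,(a). A series as in (d) converges coordinatewise. If $s$ is
its sum and $s_\nu$ its $\nu$-th partial sum, then each coordinate of
$\nu(s-s_\nu)$ vanishes for large $\nu$. So this sequence is bounded in $E$, and (d)
holds. Hence $c^\infty E$ is not regular.\Punkt

\section{Proof of Proposition E}\label{secE}
In each case, we verify the hypotheses of Lemma~\ref{fans}.\\[2mm]
(a) Choose a locally finite sequence of compact coordinate balls $K_k\sub M$ with
centres $p_k$, and work in these coordinates. Define
\[
y_{k,m,j}(\varphi):=\tfrac1j\,\partial_1^m\varphi(p_k)
\quad\mbox{for }\varphi\in C^\infty_c(M).
\]
There is a test function $\psi_{k,m,j}$ supported in $K_k$ with
\[
\partial_1^m\psi_{k,m,j}(p_k)=2j\quad\mbox{and}\quad
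\|\psi_{k,m,j}\|_{C^{m-1}}\leq1/m.
\]
Indeed, take $2j\varepsilon^m\eta((x-p_k)/\varepsilon)$ for small $\varepsilon>0$,
where $\eta\in C^\infty_c(\R^d)$ and $\partial_1^m\eta(0)=1$.
Put $\lambda_{k,m,j}(u):=u(\psi_{k,m,j})$. Conditions (a) and (b) of the lemma hold.

A bounded set $B\sub\cD'(M)$ is equicontinuous. So there are $c,N$ with
$|u(\varphi)|\leq c\|\varphi\|_{C^N}$ for all $u\in B$ and all $\varphi$ supported in
$K_k$. This gives (\ref{bounded}) for $m>\max\{c,N\}$.

A series as in (d) is locally finite. With notation as in Section~\ref{secD}, the
sequence $\nu(s-s_\nu)$ eventually vanishes on each test function. It is therefore
bounded in $\cD'(M)$, and (d) holds.\\[2mm]
(b) As usual, $C^\omega(\R^d)$ is the projective limit of the spaces of germs of
holomorphic functions around compact cubes (taking real values on $\R^d$).
Let $a>0$, and let $\zeta=s+it\in\C$ satisfy
\begin{equation}\label{region}
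|t|\leq a^{-1/2}+|s|/2.
\end{equation}
Then $\mathop{\rm Re}(\zeta^2)\geq s^2/2-2/a$, and therefore
\[
|m\zeta e^{-a\zeta^2}|\leq m\big(a^{-1/2}+\tfrac32|s|\big)e^{2-as^2/2}
\leq\tfrac52e^2\,m\,a^{-1/2}.
\]
Choose $a=a_{k,m}$ so large that the right hand side is at most $2^{-k}$. Define
\[
y_{k,m,j}(x):=2\Big(m(x_1-k)e^{-a(x_1-k)^2}\Big)^j,\qquad
\lambda_{k,m,j}(f):=\frac{\partial_1^jf(ke_1)}{m^j\,j!}.
\]
Then $\lambda_{k,m,j}(y_{k,m,j})=2$. The function $y_{k,m,j}$ is entire, and
$|y_{k,m,j}(z)|\leq2\cdot2^{-kj}$ whenever $\zeta=z_1-k$ satisfies (\ref{region}).
This is the case on the strip $|\mathop{\rm Im}z_1|\leq a^{-1/2}$. Hence
$(2^jy_{k,m,j})_{j\in\N}$ is bounded in $C^\omega(\R^d)$, which gives condition (b).
It is also the case for $|z_1|\leq k/3$. Hence each series as in (d) converges in the
Fr\'echet space of entire functions which are real on $\R^d$.

Finally, the members $f$ of a bounded set satisfy uniform Cauchy estimates
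$|\partial_1^jf(ke_1)|\leq c\,r^jj!$. Thus $|\lambda_{k,m,j}(f)|\leq cr/m$ for
$m\geq r$, and (\ref{bounded}) follows.\\[2mm]
(c) Recall that $B\sub\cO_M(\R^d)$ is bounded if and only if, for each multi-index
$\alpha$, there are $c,N$ with $|\partial^\alpha f(x)|\leq c(1+|x|)^N$ for all
$f\in B$ and $x\in\R^d$ \cite[Chapter VII]{Schw}.
Choose a test function $\eta_k$ supported in the unit ball with
$\partial_1^k\eta_k(0)=2$, and a number $T_k\geq2$ with
$2^{k-1}\|\eta_k\|_{C^k}\leq2^{-k}T_k$. With $t:=T_k+j$ and $\omega:=t^{m+k}$, put
\[
y_{k,m,j}(x):=t^m\omega^{-k}\eta_k(\omega(x-te_1)),\qquad
\lambda_{k,m,j}(f):=t^{-m}\partial_1^kf(te_1).
\]
Then $\lambda_{k,m,j}(y_{k,m,j})=2$. On the support of $y_{k,m,j}$ we have
$t\leq1+|x|\leq2t$. For fixed $k$ and $m$, each derivative of $t\,y_{k,m,j}$ is
bounded by a constant times a power of $t$, both independent of $j$.
So these functions form a bounded set, and condition (b) holds.

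For $|\alpha|<k$, we have
\[
(1+|x|)^{k-1}|\partial^\alpha y_{k,m,j}(x)|
\leq(2t)^{k-1}t^{-k}\|\eta_k\|_{C^k}\leq2^{-k}.
\]
Thus each series as in (d) converges in the Schwartz space ${\cal S}(\R^d)$.
If $B$ is bounded and $c,N$ belong to the derivative $\partial_1^k$, then
$|\lambda_{k,m,j}(f)|\leq c\,2^Nt^{N-m}\leq c\,2^{2N-m}$ for $f\in B$ and $m\geq N$.
This gives (\ref{bounded}).\\[2mm]
(d) Let $E_n$ be the Hilbert space of real double sequences $x=(x_{m,j})$ with
\[
\|x\|_n^2:=\sum_{m<n}\sum_{j\in\N}\frac{x_{m,j}^2}{j^2}
+\sum_{m\geq n}\sum_{j\in\N}x_{m,j}^2<\infty.
\]
The coordinates are continuous on the locally convex direct limit $E=\bigcup_nE_n$,
which is therefore Hausdorff. It is complete and boundedly regular by
\ref{acyclic}\,(d). As a quotient of a countable direct sum of Hilbert spaces, it has
a topology defined by Hilbert seminorms.

With the unit vectors $e_{m,j}$, put $y_{k,m,j}:=2^{-k}e_{m,j}$ and
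$\lambda_{k,m,j}(x):=2^{k+1}x_{m,j}$. Condition (a) is clear. Since
$\|y_{k,m,j}\|_{m+1}=2^{-k}/j$ and $\|y_{k,m,j}\|_1=2^{-k}$, conditions (b) and (d)
hold. A Mackey convergent sequence in $E$ converges in some $E_n$ and hence is
relatively compact there. So $\sum_{m\geq M}\sum_jx_{m,j}^2\to0$ as $M\to\infty$,
uniformly for $x$ in the sequence. This gives (c).\Punkt

\appendix
\section{Proofs of the lemmas in Section \ref{prelA}}
{\bf Proof of Lemma \ref{exhaust}.}
Let $U_n$ and $m$ be as in Retakh's condition, and let $A_n$ be the closure of $nU_n$ in
$E_m$. Given a closed $0$-neighbourhood $V\sub E_m$, there is an open
$0$-neighbourhood $W\sub E$ with $W\cap2nU_n\sub V$. As $W\cap E_m$ is open in $E_m$,
we get $W\cap2A_n\sub V$. Since $A_n-A_n=2A_n$, the spaces $E$ and $E_m$ induce the
same uniform structure on $A_n$. This proves (b).

It also shows that $A_n$ is complete, and hence closed, in $E$. Thus $A_n$ is the
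closure of $nU_n$ in $E$, and the sequence $(A_n)$ is ascending.
By \ref{acyclic}\,(b), a bounded subset of $E$ is bounded in some $E_n$. It is then
contained in $\ell U_n\sub A_\ell$ for large $\ell$, which proves (a).
In the strict case, take $U_n=E_n$.\Punkt\\[3mm]
{\bf Proof of Lemma \ref{local}.}
By Lemma~\ref{exhaust}\,(b), $A_n$ is metrizable, and its convergent sequences are
Mackey convergent. So a closed subset of $c^\infty E$ meets $A_n$ in a closed set.
Since the $c^\infty$-topology is finer than the given one, the two agree on $A_n$.

If $c\colon\R\to E$ is a smooth curve and $J$ a compact interval, then $c(J)$ is bounded.
Hence $c|_J$ is a continuous map into some $A_n$. If all $C\cap A_n$ are closed, then
$c^{-1}(C)\cap J$ is closed for each $J$, so $C$ is closed in $c^\infty E$. This proves (a).
In the situation of (b), the same observation shows that $f\circ c$ coincides
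near each point with a smooth function.

If the steps are separable, then $c^\infty E$ is the union of the countably many second
countable subspaces $A_n$, and (c) follows.\Punkt\\[3mm]
{\bf Proof of Lemma \ref{lindelof}.}
Consider an open cover of $X$. Using smooth regularity and a cut-off function, we find for
each $x\in X$ a smooth function $X\to[0,1]$ which equals $1$ near $x$ and has its support in a
member of the cover. As $X$ is Lindel\"of, there is a sequence $(f_n)$ of such functions
such that the interiors of the sets $\{f_n=1\}$ cover $X$. Put
\[
\phi_n:=f_n\prod_{i<n}(1-f_i).
\]
On the interior of $\{f_N=1\}$, we have $\phi_n=0$ for $n>N$, and
$\sum_{n\leq N}\phi_n=1-\prod_{i\leq N}(1-f_i)=1$.
Hence $(\phi_n)$ is the required partition of unity.\Punkt

\end{document}
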